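# THE STRUCTURE FACTOR IN FRACTAL AGGREGATION OF COLLOIDS: AN EXACT SUM RULE AND A PROOF OF THE PEAK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the structure factor $S(q,t)$ in three-dimensional diffusion-limited aggregation of rigid clusters that stick on contact. They hold at finite volume fraction $\phi$, before and after gelation, and involve no closure approximation. The first is a sum rule: the area gained under the $S(q)$ curve is a universal constant times the concentration times the mean-square displacement of a particle. The second concerns mobilities $s^{-\alpha}$ for clusters of $s$ particles, with $\alpha>1/3$. For these, the long-wavelength limit of the mode-averaged structure factor stays at $1-\phi$ at all finite times, uniformly in the size of the system. Together the two results prove that there is a peak at a nonzero wave number, at every concentration and every finite time $t>0$. For $\phi\le1/2$ its height is at least a constant times $\min\{(\phi t)^{3/(2+3\alpha)},\phi^{-1/2}\}$. If the clusters are assumed to have dimension $d_f=1/\alpha$, this bound becomes $\min\{\phi t,\phi^{-d_f/(3-d_f)}\}$, which has the exponents seen in simulations.

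## I. INTRODUCTION

Colloidal particles that bond irreversibly build rigid clusters with a fractal dimension $d_f$ (1,2). If every contact produces a bond, the process is called diffusion-limited colloid aggregation (DLCA), and $d_f\approx1.8$. If few contacts do, it is called reaction-limited (RLCA), and $d_f\approx2.1$.

Light scattered by a dense suspension undergoing DLCA has a maximum at a wave number $q_m(t)$. The maximum grows and moves to smaller angles (3,4). At late times the curves approximately collapse according to

$$S(q,t)=q_m^{-d_f}F(q/q_m),\tag*{[1]}$$

a form borrowed from spinodal decomposition.

González and Ramírez-Santiago (5) reproduced this behavior in lattice simulations with $0.005\le\phi\le0.08$. They fitted the position and height of the peak by $t^{-a'}$ and $t^{a''}$, and found $a'\approx0.4$ and, at low concentration, $a''\approx1$. The curves kept changing after gelation, and their terminal height was consistent with $\phi^{-d_f/(3-d_f)}$. They also saw a peak in RLCA, and asked whether it could be an effect of the finite lattice.

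The suppression of scattering at small $q$ has been attributed to mass conservation (6). Sciortino, Tartaglia and Belloni (7) constructed a mean-field theory of the depletion zone around a cluster, in which Eq. [1] is not an exact symmetry for $d_f<3$. Later simulations led to the view that two lengths are involved and that the collapse is only apparent (8,9). These conclusions rest on numerical data or on closure approximations.

Rigorous work has addressed other questions. Hammond and Rezakhanlou (10) derived Smoluchowski's equation in a dilute limit of coagulating Brownian particles. Berger, Procaccia, Schmid and Sharon (11) studied the appearance of infinite clusters in a lattice model with one bond per collision. We know of no earlier exact result for $S(q,t)$ in three-dimensional DLCA at finite concentration, nor of a proof that the peak survives in an infinite system.

This article supplies both. The central result, written for a large continuous sample of number density $\rho$, is

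$$\int_0^\infty\big[S(q,t)-S(q,0)\big]\,dq=\frac{2\pi^2}{3}\,\rho\,M(t),\tag*{[2]}$$

where $M(t)$ is the mean-square displacement of a particle. Unlike Eq. [1], this relation has no adjustable exponent and no transient. It is independent of the shapes, sizes and mobilities of the clusters.

The method is to follow the Coulomb energy of the density fluctuations. That device is known from a priori estimates for mean-field reaction-diffusion and coagulation equations (12–14), where it gives inequalities. The new observation is that for rigid clusters it gives an equality, because different clusters cannot overlap.

Section II defines the model. Section III proves the sum rule, the conservation of the long-wavelength limit, the existence of the peak and the bounds on its height. Section IV shows what carries over to RLCA, and Section V collects the conclusions.

## II. THE MODEL AND THE METHOD

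We place $N\ge2$ particles at random on distinct sites of a periodic cubic lattice of side $L\ge3$. The volume is $V=L^3$ and $\phi=N/V$. A cluster is a nearest-neighbor connected component of the occupied sites.

A cluster $A$ of $|A|$ particles is translated by each of the six unit vectors at rate $D_A$. Clusters that touch after a move are merged. Since different clusters never touch, no move is ever blocked. This is the sticking rule of Refs. (1,2). In Ref. (5) clusters bond instead on an attempted overlap, a variant treated in Section IV.

As in Ref. (5), a cluster that spans the box is frozen, and the others have $D_A=|A|^{-\alpha}$. We allow $0\le\alpha\le1$; the simulations used $\alpha=1/1.8$. A spanning cluster has at least $L$ particles, so

$$D_A\le|A|^{-\alpha},\qquad\text{with equality if }|A|<L.\tag*{[3]}$$

For the $V$ wave vectors $q\in(-\pi,\pi]^3$ allowed by the box, define

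$$f_A(q)=\sum_{x\in A}e^{iq\cdot x},\qquad \eta_q=\sum_Af_A(q),\qquad S(q,t)=\frac1N\big\langle|\eta_q(t)|^2\big\rangle .$$

Brackets denote the average over runs. Parseval's identity gives, at all times,

$$\sum_{q\ne0}S(q,t)=V-N.\tag*{[4]}$$

Initially all pairs of sites are equivalent, so every $q\neq0$ has the same value $S_0=(V-N)/(V-1)$. This lies between $1-\phi$ and $1$, and tends to $1-\phi$ in a large box.

The lattice counterpart of $q^2$ is

$$\lambda(q)=2\sum_{a=1}^3(1-\cos q_a),\qquad \frac{4}{\pi^2}|q|^2\le\lambda(q)\le|q|^2 .$$

Let $Q_k$ be the set of $q\ne0$ with $\lambda(q)\le k^2$, and let $v(k)=|Q_k|/V$. The set is nonempty when $k\ge k_L=2\sin(\pi/L)\ge4/L$. It contains every nonzero mode when $k\ge\sqrt{12}$.

Throughout, $c$ and $C$ denote positive constants independent of $L$, $\phi$ and $t$. Counting modes gives

$$v(k)\le k^3\ \text{ for all }k,\qquad v(k)\ge ck^3\ \text{ for }k_L\le k\le\sqrt{12}.\tag*{[5]}$$

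For the first bound, each component of $q\in Q_k$ takes at most $kL/2+1\le kL$ values. For the second, $Q_k$ is nonempty and contains every nonzero mode with all $|q_a|\le k/\sqrt3$.

We locate the peak using the intensity averaged over an aperture of radius $k$:

$$\bar S(k,t)=\frac1{|Q_k|}\sum_{q\in Q_k}S(q,t),\qquad S_m(t)=\max_{k_L\le k\le\sqrt{12}}\bar S(k,t).$$

Let $k_m(t)$ be any point where the maximum is attained. Equations [4] and [5] give

$$\bar S(k,t)=S_0\ \text{ for }k\ge\sqrt{12},\qquad \bar S(k,t)\le Ck^{-3}\ \text{ for }k\le\sqrt{12}.\tag*{[6]}$$

If $w$ is smooth on $(0,\infty)$ and decreases to zero, exchanging the sum and the integral gives

$$\frac1V\sum_{q\ne0}w\big(\sqrt{\lambda(q)}\big)S(q,t)=-\int_{k_L}^\infty w'(k)\,v(k)\,\bar S(k,t)\,dk.\tag*{[7]}$$

The dynamics enters through one computation. Moving $A$ by a unit vector $e$ changes $\eta_q$ by $(e^{iq\cdot e}-1)f_A$, and merging does not change $\eta_q$. Summing over the six directions,

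$$\sum_e(e^{iq\cdot e}-1)=-\lambda,\qquad\sum_e|e^{iq\cdot e}-1|^2=2\lambda .$$

Put $\sigma_q=\sum_AD_Af_A(q)$. Dynkin's formula for a finite Markov chain then gives

$$\eta_q(t)=\eta_q(0)-\lambda\int_0^t\sigma_q\,dt'+Z_q(t),\qquad
\big\langle|Z_q(t)|^2\big\rangle=2\lambda\int_0^t\Big\langle\sum_AD_A|f_A|^2\Big\rangle dt',\tag*{[8]}$$

where $Z_q$ is a martingale.

In the same way, $|\eta_q|^2$ has drift $-2\lambda\,\mathrm{Re}(\eta_q^*\sigma_q)+2\lambda\sum_AD_A|f_A|^2$. The terms involving a single cluster cancel, leaving

$$\frac{\partial S(q,t)}{\partial t}=-\frac{2\lambda(q)}{N}\Big\langle\sum_{A\ne B}D_A\,\mathrm{Re}\big(f_Af_B^*\big)\Big\rangle .\tag*{[9]}$$

Thus the intensity changes only through correlations between different clusters, the mechanism emphasized in Ref. (5).

## III. DLCA RESULTS

We begin with the sum rule. Let $u_j(t)$ be the displacement of particle $j$, followed across the periodic boundaries, and let $\bar u$ be its average over $j$. Define

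$$M(t)=\Big\langle\frac1N\sum_j|u_j-\bar u|^2\Big\rangle,\qquad
I(t)=\frac1V\sum_{q\ne0}\frac{S(q,t)-S(q,0)}{\lambda(q)} .$$

**Theorem 1 (sum rule).** *For every $L$, $N$ and $t$,*

$$I(t)=\frac{\phi}{3}\,M(t).\tag*{[10]}$$

*This holds for any initial configuration, and for any configuration-dependent rates $D_A\ge0$ that are equal in the six directions.*

*Proof.* Different clusters share no site. Parseval's identity therefore gives $\sum_qf_Af_B^*=0$ for $A\ne B$. Removing the term $q=0$,

$$\sum_{q\ne0}f_Af_B^*=-|A|\,|B| .$$

Divide Eq. [9] by $V\lambda(q)$ and sum over $q\ne0$. Since $\sum_{B\ne A}|B|=N-|A|$,

$$\frac{dI}{dt}=2\phi\,\bar D(t),\qquad \bar D(t)=\Big\langle\sum_AD_A\frac{|A|}{N}\Big(1-\frac{|A|}{N}\Big)\Big\rangle .\tag*{[11]}$$

A move of $A$ by $e$ changes $u_j-\bar u$ by $e\,(\mathbf 1_{j\in A}-|A|/N)$. In the resulting change of $N^{-1}\sum_j|u_j-\bar u|^2$, the terms linear in $e$ cancel between opposite directions. The quadratic term is $(|A|/N)(1-|A|/N)$. Hence $dM/dt=6\bar D$. Both $I$ and $M$ vanish at $t=0$, and Eq. [10] follows. ∎

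In $d$ dimensions the same proof gives $I=\phi M/d$.

The proof also works off the lattice, for rigid clusters of spheres that translate by independent Brownian motions and stick on contact. Let $G$ be the periodic solution of $-\nabla^2G=\delta-1/V$, and consider $N^{-1}\sum_{j\ne l}G(x_j-x_l)$. A pair within one cluster contributes a constant. A pair in clusters $A\neq B$ stays away from the singularity, so by Itô's formula it has drift $(D_A+D_B)/V$. Summing over pairs gives Eq. [11], with $\rho$ in place of $\phi$.

When the range of the correlations is small compared with the box, $G$ can be replaced by $1/(4\pi r)$. In terms of the angle-averaged pair correlation function, the identity becomes

$$\int_0^\infty r\,\big[g(r,t)-g(r,0)\big]\,dr=\frac{M(t)}3 .\tag*{[12]}$$

Using $\int_0^\infty(qr)^{-1}\sin(qr)\,dq=\pi/(2r)$ turns this into Eq. [2].

Smoluchowski's two-body solution (15) provides a check. Take spheres of diameter $a$ and diffusion coefficient $D$, at leading order in $\rho$.

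- Unbound pairs have $g-1=-(a/r)\,\mathrm{erfc}[(r-a)/\sqrt{8Dt}]$. They contribute $-a\sqrt{8Dt/\pi}$ to the left side of Eq. [12].
- Each particle has $\rho\,[8\pi Dat+8a^2\sqrt{2\pi Dt}]$ bound partners at $r=a$. They contribute $2Dt+a\sqrt{8Dt/\pi}$.

The total is $2Dt=M/3$, as required.

We next turn to small wave numbers. Conservation of mass does not by itself control this region, because the clusters can be as large as the box and their correlations need not have finite range. The following estimate needs no information about either.

**Theorem 2 (long wavelengths).** *Let $Q\subset Q_k$ consist of $bV>0$ modes, and let $S_Q(t)$ be the average of $S(q,t)$ over $Q$. Then*

$$\Big|\sqrt{S_Q(t)}-\sqrt{S_0}\Big|\le k^2t\,b^{-1/2}+\big(2k^2t\,b^{\alpha-1}\big)^{1/2}.\tag*{[13]}$$

*In particular, for $k_L\le k\le\sqrt{12}$,*

$$\Big|\sqrt{\bar S(k,t)}-\sqrt{S_0}\Big|\le C\Big(k^{1/2}\,t+k^{(3\alpha-1)/2}\,t^{1/2}\Big).\tag*{[14]}$$

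*Proof.* For a random function $X_q$ use the norm

$$\|X\|^2=\frac1{N|Q|}\sum_{q\in Q}\langle|X_q|^2\rangle .$$

Then $\|\eta(t)\|^2=S_Q(t)$ and $\|\eta(0)\|^2=S_0$. By the triangle inequality it suffices to bound the last two terms of the decomposition [8].

Since clusters are disjoint, $\sum_q|\sigma_q|^2=V\sum_AD_A^2|A|\le VN$. Thus $\|\sigma\|\le b^{-1/2}$, and the drift term has norm at most $k^2t\,b^{-1/2}$.

For the martingale, use $|f_A|\le|A|$ and $\sum_q|f_A|^2=V|A|$ to obtain

$$\frac1{|Q|}\sum_{q\in Q}|f_A|^2\le|A|\min\{|A|,b^{-1}\}\le|A|^{1+\alpha}\,b^{\alpha-1}.$$

By Eq. [3], $\sum_AD_A|A|^{1+\alpha}\le N$. Equation [8] then gives $\|Z(t)\|^2\le2k^2t\,b^{\alpha-1}$, which proves [13]. Taking $Q=Q_k$ and using [5] gives [14]. ∎

The right side of [14] vanishes as $k\to0$ when $\alpha>1/3$. For the Stokes-type choice $\alpha=1/d_f$, this is just the condition $d_f<3$. So if $L\to\infty$ and then $k\to0$, the averaged structure factor tends to $1-\phi$ at every finite time, including the gel point and later times. The value zero discussed in Ref. (5) belongs only to the single mode $q=0$ at fixed $N$, once the mean density is subtracted.

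To combine the two theorems, take $w=k^{-2}$ in Eq. [7]. The sum rule becomes

$$\frac\phi3M(t)=2\int_{k_L}^{\sqrt{12}}\frac{v(k)}{k^3}\big[\bar S(k,t)-S_0\big]\,dk.\tag*{[15]}$$

We also need a lower bound on $M$. Let $\pi_n(t)$ be the mean fraction of particles in clusters of at most $n$ particles. It is nonincreasing in $t$. If $n<L$ and $n\le N/2$, Eqs. [3] and [11] give

$$M(t)\ge3n^{-\alpha}\int_0^t\pi_n(t')\,dt'\ge3\,t\,n^{-\alpha}\pi_n(t).\tag*{[16]}$$

**Theorem 3 (existence of the peak).** *Let $1/3<\alpha\le1$, $0<\phi<1$ and $0<t<\infty$. There are $\epsilon>0$ and $k_->0$, independent of $L$, such that for all sufficiently large $L$,*

$$S_m(t)\ge S_0+2\epsilon,\qquad |\bar S(k,t)-S_0|\le\epsilon\quad\text{for }k_L\le k\le k_- .$$

*Consequently $k_-<k_m(t)<\sqrt{12}$. Moreover $k_m(t)\le C\,S_m(t)^{-1/3}$.*

*Proof.* A particle is initially isolated with probability

$$\pi_1(0)=\prod_{i=0}^5\frac{V-N-i}{V-1-i},$$

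which exceeds $(1-\phi)^6/2$ for large $L$.

An isolated particle can acquire a neighbor only if it moves, or if a cluster occupying one of the 18 sites two steps away moves. The total rate of these events is at most $6\times19=114$. Therefore $\pi_1(t)\ge\pi_1(0)e^{-114t}$, and the first inequality in [16] gives

$$M(t)\ge c\,(1-\phi)^6\min\{t,1\}.$$

By [5], the right side of [15] is at most $2\sqrt{12}\,(S_m-S_0)$. This proves the first claim, with $\epsilon=c\,\phi(1-\phi)^6\min\{t,1\}$.

The second claim follows from [14] on choosing $k_-$ small. The upper bounds on $k_m$ follow from [6]. ∎

The conclusion is not peculiar to aperture averages. The value $S_m$ is a weighted mean of the averages of $S$ over the shells $k/2<\sqrt\lambda\le k$, with $k=k_m,k_m/2,\dots$. One of these shell averages is therefore at least $S_m$. Every nonempty shell has $b\ge ck^3$, so by [13] the shell averages approach $S_0$ as $k\to0$.

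We now estimate the growth of the peak. Consider two conditions on the system at time $t$, with a constant $K\ge1$ and exponents $1<\delta\le3$ and $1\le\delta'<3$.

**(a)** $\bar S(k,t)\le Kk^{-\delta}$ for $k_L\le k\le\sqrt{12}$.

**(b)** For every $n\ge1$, the mean fraction of particles having at least $n$ particles within distance $Kn^{1/\delta'}$ is at least $[1-\pi_n(t)]/2$.

Condition (a) always holds with $\delta=3$, by [6]. Condition (b) always holds with $\delta'=1$, because a connected set of more than $n$ sites has at least $n$ sites within $n$ steps of each of its points. With $\delta=\delta'=d_f$, the conditions express the $q^{-d_f}$ tail and the mass-radius law observed for fractal clusters. In that form they are hypotheses.

**Theorem 4 (height of the peak).** *Let $\phi\le1/2$, and let $L$ be sufficiently large, depending on $\phi$ and $\delta'$. If (a) and (b) hold at time $t$, then*

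$$S_m(t)\ge c\,\min\Big\{(\phi t)^{z},\ \phi^{-\delta'/(3-\delta')}\Big\},\qquad z=\frac1{1+\alpha-1/\delta},\tag*{[17]}$$

*where $c$ depends only on $K$, $\delta$ and $\delta'$. In particular, without any hypothesis and for all $t$,*

$$S_m(t)\ge c\,\min\Big\{(\phi t)^{3/(2+3\alpha)},\ \phi^{-1/2}\Big\}.\tag*{[18]}$$

*Proof.* Let $X$ be the minimum in [17]. Put $n=\lfloor\theta X\rfloor$, where $\theta\le1$ is a small constant fixed below. For large $L$ we have $n<L$ and $n\le N/2$.

If $n=0$, then $S_m\ge S_0\ge1/2\ge\theta X/2$, and we are done. Otherwise $\theta X/2\le n\le X$, and there are two cases.

*Case 1: $\pi_n(t)\ge1/2$.* Most clusters are still small, so the particles have moved far. Since $\phi t\ge X^{1+\alpha-1/\delta}$, Eq. [16] gives

$$\frac\phi3M(t)\ge\frac12\,\phi t\,n^{-\alpha}\ge\frac12X^{1-1/\delta}.$$

On the other hand, Eqs. [15] and [5] and condition (a) give

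$$\frac\phi3M(t)\le2\int_0^\infty\min\{S_m,Kk^{-\delta}\}\,dk=\frac{2\delta}{\delta-1}\,K^{1/\delta}S_m^{1-1/\delta}.$$

Comparing the two bounds, $S_m\ge cX$.

*Case 2: $\pi_n(t)<1/2$.* Put $r=Kn^{1/\delta'}\ge1$. By (b), on average at least a quarter of the particles have $n$ particles within distance $r$. Let

$$p(x)=\frac1V\sum_qe^{-r^2\lambda(q)}e^{iq\cdot x}.$$

This is the transition probability, at time $r^2$, of a simple random walk on the periodic lattice. It is positive, and at least as large as the corresponding probability on the infinite lattice. The local central limit theorem (16) therefore gives $p(x)\ge c_1r^{-3}$ for $|x|\le r$. Separating the mode $q=0$,

$$\frac1V\sum_{q\ne0}e^{-r^2\lambda}S(q,t)=\frac1N\Big\langle\sum_{j,l}p(x_j-x_l)\Big\rangle-\phi\ \ge\ \frac{c_1n}{4r^3}-\phi .$$

By [7] and [5], the left side is at most

$$S_m\int_0^\infty2r^2k^4e^{-r^2k^2}dk=\Gamma(5/2)\,S_m\,r^{-3}\le2S_m\,r^{-3}.$$

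Hence $2S_m\ge c_1n/4-\phi r^3$. Since $n\le\theta\,\phi^{-\delta'/(3-\delta')}$,

$$\phi r^3=K^3n\,\phi\,n^{(3-\delta')/\delta'}\le K^3\theta^{(3-\delta')/\delta'}\,n .$$

Choose $\theta$ so that the last expression is at most $c_1n/8$. Then $S_m\ge c_1n/16\ge cX$.

This proves [17]. Taking $\delta=3$ and $\delta'=1$ gives [18]. ∎

For $\alpha=1/1.8$, the exponent in [18] is $9/11\approx0.82$. The values of $a''$ fitted in Ref. (5) for $\phi\le0.02$ lie between 0.88 and 1.06. The time window in which the power law in [18] applies closes as $\phi$ increases, so the smaller values fitted at higher concentration do not conflict with it.

If (a) and (b) hold with $\delta=\delta'=d_f=1/\alpha$, Eq. [17] reads

$$S_m(t)\ge c\,\min\big\{\phi t,\ \phi^{-d_f/(3-d_f)}\big\}.$$

Both the linear growth and the terminal exponent of Ref. (5) thus follow, as lower bounds, from the geometry of the clusters. No rate equation or close-packing assumption is needed.

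The sum rule also accounts for the delay between gelation and saturation. Apply Theorem 1 starting from the configuration at the moment of gelation. By [11], the weighted area $I$ increases strictly while mobile clusters coexist with the gel. Its remaining increase is exactly $\phi/3$ times the mean-square displacement after gelation. The averaged curves therefore cannot saturate while a mobile sol remains.

Finally, Eq. [2] constrains the scaling law. Suppose that Eq. [1] describes the curves in some interval of time, and put $J=\int_0^\infty F(x)\,dx$. Then, throughout that interval,

$$J\,q_m^{1-d_f}=\text{const}+\frac{2\pi^2}{3}\rho\,M(t).\tag*{[19]}$$

So the position of the peak is determined by the displacement of a single particle.

Suppose also that the mean mobility has the Stokes form $\bar D=\kappa q_m$. Differentiating [19] and using $dM/dt=6\bar D$ gives

$$\frac{d}{dt}\,q_m^{-d_f}=\frac{4\pi^2\kappa\,d_f}{(d_f-1)J}\,\rho .$$

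These two assumptions force $a'=1/d_f\approx0.56$ and $a''=1$ at any concentration. The value $a'\approx0.4$ in Ref. (5) was fitted at intermediate times, and it indicates that at least one of the assumptions fails there. This agrees with the absence of collapse reported for the earlier curves.

## IV. RLCA RESULTS

In the algorithm of Ref. (5), a move that would overlap another cluster is rejected, and a bond is then made with probability $P_0$. This covers RLCA and, for $P_0=1$, the version of DLCA simulated there. Clusters are now bonded sets, which may touch but still do not overlap.

Let $U=(NV)^{-1}\sum_{q\ne0}|\eta_q|^2/\lambda(q)$. Let $\Delta_{A,e}U$ be the change in $U$ if $A$ were translated by $e$, with overlaps permitted. The computation leading to [11] is algebraic, and it gives the sum of $D_A\Delta_{A,e}U$ over all moves, allowed or not. Subtracting the rejected moves yields, for every $P_0$,

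$$\frac{dI}{dt}=2\phi\,\bar D(t)-\Big\langle\sum_{(A,e)\ \text{rejected}}D_A\,\Delta_{A,e}U\Big\rangle .\tag*{[20]}$$

For $P_0=1$ the extra term acts once per bond formed. For small $P_0$ it acts many times per bond. We have no adequate bound on it in either case, and rejected moves also add a drift to [8]. Theorems 1–3 are therefore not established for this rule.

Equation [6] and Case 2 of Theorem 4 are static, so they remain valid. In the terminal state every cluster spans the box or contains all the particles, and Case 2 applies. Thus for every $P_0>0$, every $\phi\le1/2$ and all large $L$,

$$S_m(\infty)\ge c\,\phi^{-1/2},\qquad k_m(\infty)\le C\phi^{1/6}.$$

Strong terminal scattering at small wave numbers therefore persists in arbitrarily large RLCA systems. Whether the RLCA curve turns down again as $q\to0$, which is the question asked in Ref. (5), is not settled here.

## V. SUMMARY AND CONCLUSIONS

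For clusters that stick on contact, the area gained under the structure factor measures the mean-square displacement of the particles. The relation is exact at every concentration and for every mobility law. It can be tested without fitting parameters by comparing static scattering with particle tracking, or by recording displacements in a simulation.

For mobilities $s^{-\alpha}$ with $1/3<\alpha\le1$, the long-wavelength limit remains at its initial value, so the added area must form a peak. The main qualitative observations of Ref. (5) thus become theorems for this model, uniformly in the size of the system:

- A peak exists at a nonzero wave number, at every concentration and every finite time $t>0$.
- At low concentration its height grows at least as fast as the power law in [18], and its position is at most $CS_m^{-1/3}$.
- The curves continue to evolve after gelation for as long as mobile clusters remain.

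We have not proved or disproved the collapse [1], and we have not derived the value of $d_f$. The bound [14] is not uniform in time, so it does not control the terminal curve as $q\to0$. Rotation of the clusters and hydrodynamic interactions between them are outside the model. Extending the proof of the peak to RLCA would require control of the rejected moves that appear in Eq. [20].
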